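\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\Kk}{K^{\mathrm{kink}}}

\title{Lattice trapping, kinks, and orientation-dependent toughness\\
for cracks in a nonlinear cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar crack in a three-dimensional scalar lattice with nonlinear
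convex bulk bonds and a general cohesive law across the cleavage plane. For
every normal $e$ to the crack front, the stress intensity factors that admit an
equilibrium form a compact interval $[K_-(e),K_+(e)]$ containing the Griffith
load. Both thresholds are continuous at irrational directions. At every
rational direction where the interval is nontrivial, kinked fronts exist, none
of them exists at either threshold, and both thresholds jump. For generic
cohesive laws, and for all sufficiently steep ones, the toughness is therefore
discontinuous exactly at the rational directions. The same thresholds bound the
stress intensity factor along curved fronts in the continuum limit, and a front
loaded beyond the kink threshold is locally straight. No nondegeneracy
assumption and no computation is used.
\end{abstract}
\tableofcontents

\section{Statement and interpretation}

A crack in a crystal can be in equilibrium on a whole interval of loads,
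although Griffith's energy balance selects a single one. This is the lattice
trapping of Thomson, Hsieh and Rana \cite{thomson}. To our knowledge, its
rigorous theory for nonlinear interactions has so far been two-dimensional.
Buze, Hudson and Ortner constructed antiplane crack equilibria at small loads
\cite{bho19} and analyzed a snaking branch under structural assumptions
\cite{bho20}. Qian established such a branch for one potential by a
computer-assisted proof \cite{qian}. In a two-dimensional model an entire row
of bonds along the front breaks at once. Sinclair argued that a real front
advances more easily through the sideways motion of kinks \cite{sinclair}, and
model calculations and simulations support this \cite{marder,zhu,kermode}.
Theorem~\ref{thm:main} proves it for general potentials, and determines where
the trapping interval depends continuously on the orientation of the front.

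The lattice is $\ZZ^2\times(\ZZ+\frac12)$, with sites $x=(x',z)$, a scalar
displacement, and nearest-neighbor bonds. Bonds crossing the cleavage plane
$z=0$ have potential $\phi$, and all others have potential $\psi$. Both are
even and vanish at zero. We assume:
\begin{itemize}
\item[(H1)] $\psi\in C^4$, $\psi''(0)=1$, and
$0<\lambda_0\leq\psi''\leq\lambda_1$.
\item[(H2)] $\phi'$ is Lipschitz and is positive on $(0,\infty)$. Almost
everywhere, $|\phi''(\xi)-1|\leq C\xi^2$ for $|\xi|\leq1$ and
$\phi'(\xi)+\xi|\phi''(\xi)|\leq C\xi^{-3}$ for $\xi\geq1$.
\end{itemize}
We consider displacements that are odd in $z$. Let $\Lambda$ be the upper
half-lattice, let $P=\{z=\frac12\}$ be its lowest layer, and put $\tau=\psi'$
and $f(\xi)=\phi'(2\xi)$. The force at $x\in\Lambda$ is
\[
 \NN u(x)=\sum_{y\in\Lambda,\ y\sim x}\tau\bigl(u(y)-u(x)\bigr)
          -\one_P(x)f(u(x)),
\]
and $u$ is an \emph{equilibrium} if $\NN u=0$. For a unit vector $e\in\RR^2$
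write
\[
 s=x'\cdot e,\qquad t=x'\cdot e^\perp,\qquad
 (s,z)=r(\cos\theta,\sin\theta),\qquad h=h^e=\sqrt r\sin(\theta/2).
\]
For $K>0$, an \emph{$(e,K)$-crack} is a positive equilibrium on $\Lambda$ such
that $u/h\to K$ uniformly as $r\to\infty$. The Griffith load is
\[
 K_G=2\sqrt{\gamma/\pi},\qquad \gamma=\phi(\infty).
\]
The direction $e$ is \emph{rational} if $k_0\cdot e=0$ for a primitive vector
$k_0\in\ZZ^2$. A \emph{kink} is then an $(e,K)$-crack with $u(\cdot+k_0)\leq u$
and $u(\cdot+k_0)\neq u$, for one of the two choices of $k_0$. Along its front
it passes from one $k_0$-periodic crack to a different one.

\begin{theorem}[Trapping intervals, kinks, and orientation]\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[\rm(i)] For every $e$, the loads $K$ for which an $(e,K)$-crack exists
form a compact interval $[K_-(e),K_+(e)]\subset(0,\infty)$ containing $K_G$.
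Call $e$ \emph{trapped} if $K_-(e)<K_+(e)$.
\item[\rm(ii)] The functions $K_\pm$ are continuous at every irrational
direction and at every direction that is not trapped.
\item[\rm(iii)] Put $\Kk_+(e)=\limsup K_+(e')$ and $\Kk_-(e)=\liminf K_-(e')$,
as $e'\to e$ with $e'\neq e$. At every trapped rational direction,
\[
 K_-(e)<\Kk_-(e)\leq K_G\leq\Kk_+(e)<K_+(e).
\]
There is a kink at every load in $[\Kk_-(e),\Kk_+(e)]$, and there is none at
$K_-(e)$ or $K_+(e)$.
\item[\rm(iv)] If $\operatorname{ess\,inf}\phi''<-\frac52\lambda_1$, every
direction is trapped. For a generic $\phi$, in the sense of
Proposition~\ref{prop:generic}, every rational direction is trapped. In both
cases each of $K_\pm$ is discontinuous exactly at the rational directions.
\end{enumerate}
\end{theorem}

The thresholds also govern fronts that are straight only in a blow-up. Let
$B_N=\{x\in\Lambda:|x|\leq N\}$.

\begin{theorem}[The continuum failure criterion]\label{thm:macro}
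Assume {\rm(H1)} and {\rm(H2)}, and let $K>0$. For a sequence $N\to\infty$,
let $u_N\geq0$ be equilibria in $B_N$ with
$\sup_{B_N}|u_N-Kh^e|=o(\sqrt N)$. Then $K\leq K_+(e)$. If in addition
$u_N\to0$ uniformly on $P\cap B_N\cap\{s\geq\eps N\}$ for every $\eps>0$, then
$K\geq K_-(e)$.
\end{theorem}

\begin{corollary}[Facets]\label{cor:facet}
Let $\mathcal O\subset\RR^3$ be open, and let $u_N\geq0$ be equilibria in
$\Lambda\cap N\mathcal O$ with $\sup_x|N^{-1/2}u_N(x)-U(x/N)|\to0$. Let
$\Gamma\subset\mathcal O\cap\{z=0\}$ be a $C^1$ arc with continuous unit normal
$n$. Suppose that, for a continuous positive function $K$,
\[
 U(p+X)=K(p)\,h^{n(p)}(X)+o(|X|^{1/2})\qquad(p\in\Gamma).
\]
Then $K(p)\leq K_+(n(p))$ on $\Gamma$, and $\Gamma$ is a straight segment near
every point where $K(p)>\Kk_+(n(p))$.
\end{corollary}

Thus a nontrivial threshold computed for a straight rational front always
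overestimates the load that the crack can bear after a small tilt, and the loss
does not vanish with the angle. The model is scalar, the cleavage plane is
prescribed, and bulk bonds do not break. The results make no statement about
vectorial displacements, crack deflection, or the number of folds on a branch.

Discontinuous pinning thresholds are known for interfaces of codimension one.
For bistable lattice equations they were found by Cahn, Mallet-Paret and
Van Vleck \cite{cmv}. Hoffman and Mallet-Paret proved a jump in the axis
directions under a generic nondegeneracy condition \cite{hmp}. We follow their
plan of extracting a heteroclinic solution from nearby directions and excluding
it at the threshold. Feldman and Smart computed a discontinuous threshold for a
discrete Bernoulli problem and derived facets from it \cite{fs}. For the
periodic Bernoulli problem in the plane, Feldman proved continuity at irrational
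directions \cite{feldman}. Our use of least minimizers comes from \cite{cdl},
and the proof of Theorem~\ref{thm:macro} adapts touching arguments from
\cite{cl,feldman}, with curved barriers of the kind used in \cite{dsr}.

A crack front has codimension two, its field is unbounded, and the load acts
only at infinity. The elastic field also couples distant parts of the front,
through the inverse-square kernel found by Rice in the continuum \cite{rice}.
We prove sharp bounds for the tail of the corresponding lattice kernel and use
them in place of a nondegeneracy condition. A kink raises the effective load by
at least $c/R$ on the lagging part of the front at distance $R$. For suitable
$R$, making that part periodic costs only $o(1/R)$. A kink therefore produces a
straight crack at a strictly larger load.

The proof has three stages. Sections~\ref{sec:comparison}--\ref{sec:irrational}
construct the trapping interval and prove its continuity properties.
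Sections~\ref{sec:measure} and~\ref{sec:kinks} treat kinks.
Sections~\ref{sec:curved} and~\ref{sec:examples} treat curved fronts and give
criteria for trapping.

\section{The lattice operator and comparison}\label{sec:comparison}

Constants $c,C>0$ may depend on the potentials and may change from line to
line. A \emph{cylinder} is a set $\{r\leq\rho\}$. The \emph{face} is
$P\cap\{s<0\}$ and the \emph{ligament} is $P\cap\{s>0\}$. For a function of
$(s,z)$ put $B_\sigma(s,z)=B(s-\sigma,z)$; in particular $r_\sigma$ is the
distance from the line $s=\sigma$, $z=0$. We will often use
\begin{equation}\label{eq:h}
 \partial_sh=-\frac h{2r},\qquad h\geq\frac z{2\sqrt r}.
\end{equation}
Hence $h_\sigma$ increases with $\sigma$, and $|h_\sigma-h|\leq Ch/r$ on
$\Lambda$ for bounded $\sigma$.

A \emph{supersolution} satisfies $\NN u\leq0$ and a \emph{subsolution}
satisfies $\NN u\geq0$. An \emph{$(e,K)$-supercrack} or \emph{subcrack} is a
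nonnegative supersolution or subsolution for which $u/h$ is bounded and tends
uniformly to $K$. A function is \emph{ordered} if $u(\cdot+k)\leq u$ whenever
$k\in\ZZ^2$ and $k\cdot e\geq0$. Equivalently, it depends only on $(s,z)$ and
is nonincreasing in $s$.

For any $u,v$ we have $\NN u-\NN v=L(u-v)$, where the \emph{secant operator} is
\begin{equation}\label{eq:secant}
 Lw(x)=\sum_{y\sim x}a_{xy}\bigl(w(y)-w(x)\bigr)-\one_P(x)q(x)w(x).
\end{equation}
Here $a_{xy}=a_{yx}\in[\lambda_0,\lambda_1]$ is the mean of $\tau'$ between the
two strains. The bounded coefficient $q(x)$ is the difference quotient of $f$
between $u(x)$ and $v(x)$, or a limit of difference quotients if they coincide.

\begin{lemma}[Elementary comparison]\label{lem:basic}
\begin{enumerate}
\item[\rm(a)] If $u\leq v$ at $x$ and its neighbors, then
$\NN u(x)\leq\NN v(x)+C(v-u)(x)$. Two equilibria $u\leq v$ that agree at one
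site are equal. A finite-valued infimum of supersolutions is a supersolution,
and likewise for suprema of subsolutions.
\item[\rm(b)] If $u\geq0$ and $\NN u(x)\leq0$ or $Lu(x)\leq0$, then
$u(y)\leq C_Hu(x)$ for $y\sim x$.
\item[\rm(c)] Let $\underline u\leq\overline u$ be a subsolution and a
supersolution. The least supersolution above $\underline u$ is an equilibrium,
and it is ordered if $\underline u$ is. The greatest subsolution below
$\overline u$ has the corresponding properties. The existence statement also
holds for $L$, and on a subset with prescribed exterior values.
\item[\rm(d)] There is $\kappa\in(0,1)$ with the following property. Let $d$ be
the graph distance from a nonempty set $\Sigma$, and let $\zeta=\mu\kappa^d$
with $\mu>0$. For every $u$,
\[
 \NN(u-\zeta)\leq\NN u-\zeta\ \text{ off }\Sigma,\qquad
 \NN(u-\zeta)\leq\NN u+C\mu\ \text{ on }\Sigma.
\]
The mirror inequalities hold for $u+\zeta$.
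\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from \eqref{eq:secant}, the positivity of $a_{xy}$,
and $\NN0=0$. Let $u$ be the least supersolution in (c). If $\NN u(x)<0$, then
$u(x)>\underline u(x)$ by (a), and lowering $u(x)$ slightly contradicts
minimality. If $\underline u$ is ordered and $k\cdot e\geq0$, then $u(\cdot-k)$
is a supersolution above $\underline u$, so $u(\cdot-k)\geq u$. The variants
have the same proof. In (d), every $x\notin\Sigma$ has a neighbor closer to
$\Sigma$, so $L\zeta(x)\geq(\lambda_0/\kappa-C)\zeta(x)\geq\zeta(x)$ for small
$\kappa$. On $\Sigma$ we have $L\zeta\geq-C\mu$.
\end{proof}

By (a), a minimum of two functions is a supersolution at $x$ as soon as a
function attaining the minimum at $x$ is one there. By (b), a supercrack has a
positive lower bound on each cylinder, and every crack satisfies $u\asymp h$.

\begin{lemma}[No long plateau]\label{lem:plateau}
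Fix $M\geq1$. If $\ell$ is large enough, no equilibrium in a half-ball of radius
$\ell$ centered on $\{z=0\}$ satisfies $0\leq u\leq M\sqrt\ell$ in the
half-ball and $M^{-1}\leq u\leq M$ on its intersection with $P$.
\end{lemma}
\begin{proof}
Let $\chi$ be a cutoff supported in the half-ball, equal to one on the
concentric half-ball of radius $\ell/2$, with bond differences
$|D_b\chi|\leq C/\ell$. A bar denotes the mean over the endpoints of a bond.
Testing with $\chi^2u$ and using $uf(u)\geq0$ gives
\begin{equation}\label{eq:cacc}
 \sum_b\overline{\chi^2}\,|D_bu|^2\leq C\sum_b\bar u^2|D_b\chi|^2 .
\end{equation}
The right side is at most $C\ell^2$. Testing with $\chi^2$ now gives
\[
 c\ell^2\leq\sum_P\chi^2f(u)\leq C\sum_b\bar\chi\,|D_bu||D_b\chi|
 \leq C\ell^{3/2}.\qedhere
\]
\end{proof}

\section{Far-field barriers}

Call $u$ \emph{$M$-regular} at $x$ if $M^{-1}h\leq u\leq Mh$ at $x$ and
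\[
 |u(y)-u(x)|\leq Mr^{-1/2},\qquad |u(y)+u(y')-2u(x)|\leq Mr^{-2/3}
\]
for all neighbors $y$ and all pairs of opposite neighbors $y,y'$ in $\Lambda$.
The secant operator of two such functions is also called $M$-regular at $x$.
Since $\tau'$ is even and $\tau''(\xi)=O(\xi)$ near zero, for large $r$ its
coefficients satisfy
\begin{equation}\label{eq:coeff}
 a_{xy}=1+O(r^{-1}),\quad a_{xy}-a_{xy'}=O(r^{-7/6}),\quad
 q=\begin{cases}2+O(r^{-1})&\text{on the ligament},\\
 O(r^{-2})&\text{on the face}.\end{cases}
\end{equation}
In this section constants depend on $M$ but not on $e$, and all statements
apply equally after a real shift $\sigma$. Put $\omega=r$ on $P$ and $\omega=1$
elsewhere.

\begin{lemma}[Consistency]\label{lem:consistency}
Let $r=r(x)$ be large. Let $B$ be smooth in $\{z\geq0\}$ within distance two of
$x$, with $|\nabla^jB|\leq Sr^{-j}$ for $0\leq j\leq3$. If $L$ is $M$-regular
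at $x$, then
\begin{equation}\label{eq:consistency}
 LB(x)=\begin{cases}
 \Delta B(x)+O(Sr^{-13/6})&\text{off }P,\\
 \partial_zB(x',0)+O(Sr^{-2})&\text{on the face},\\
 -qB(x',0)+O(Sr^{-2})&\text{on the ligament}.
 \end{cases}
\end{equation}
Suppose that $S\leq M\sqrt r$ and $B(x)\geq h(x)/M$, and that on $\{z=0\}$ we
have $B=0$ for $s>0$ and $\partial_zB=0$ for $s<0$. Then
\begin{equation}\label{eq:residual}
 \NN B(x)=(1-\one_P)\Delta B(x)+O(\omega r^{-5/2}).
\end{equation}
In particular, $\NN(Kh)=O(\omega r^{-5/2})$.
\end{lemma}
\begin{proof}
Group the bonds into opposite pairs. By Taylor's formula and \eqref{eq:coeff},
a pair contributes the corresponding second derivative, with error
$O(r^{-7/6}\cdot Sr^{-1}+Sr^{-3})$. On $P$ the horizontal pairs contribute
$O(Sr^{-2})$, the vertical bond contributes $\partial_zB(x',0)+O(Sr^{-2})$, and
$B(x)=B(x',0)+\frac12\partial_zB(x',0)+O(Sr^{-2})$. The bounds on $q$ give
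\eqref{eq:consistency}.

For \eqref{eq:residual}, a pair contributes the second difference of $B$
multiplied by $1+O(r^{-1})$, and this difference is $O(r^{-3/2})$. On the face,
both the vertical force and $f(B)$ are $O(r^{-3/2})$. On the ligament, both
equal $\partial_zB(x',0)+O(r^{-3/2})$.
\end{proof}

Let $\eta=h/r$, $g(\theta)=\theta(7-\theta)$, and
$\tilde g(\theta)=-\sin(3\theta/5)-\theta^2/50$. Define
\[
 G=r^{-1/3}\bigl(g+r^{-1}\bigr),\qquad
 Y=r^{1/3}\bigl(g+r^{-1}\bigr),\qquad
 Z=r^{-2/3}\bigl(\tilde g+r^{-1}\bigr).
\]
Since $\sin(\theta/2)\geq1/(4r)$ on $\Lambda$, we have there
\begin{equation}\label{eq:sizes}
 G\asymp r^{-5/6}h,\qquad Y\asymp r^{-1/6}h,\qquad |Z|\leq Cr^{-1/6}\eta .
\end{equation}

\begin{lemma}[Strict barriers]\label{lem:barrier}
There is $\rho_0=\rho_0(M)$ such that the following hold at sites with
$r\geq\rho_0$. If $L$ is $M$-regular, then
\begin{equation}\label{eq:barriers}
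 LG\leq-c\,\omega r^{-7/3},\qquad LY\leq-c\,\omega r^{-5/3},\qquad
 LZ\leq-c\,\omega r^{-8/3}.
\end{equation}
If $K\in[M^{-1},M]$, $A\geq1$, and $W=Kh\pm AG$ satisfies
$M^{-1}h\leq W\leq Mh$ at the site, then $\pm\NN W\leq-c\,\omega r^{-7/3}$.
\end{lemma}
\begin{proof}
On $[0,\pi]$ we have $g''+g/9<0$ and $\tilde g''+4\tilde g/9<0$. Both functions
vanish at $0$ and have positive derivative at $\pi$. Let $B$ be one of $G,Y,Z$,
and let $\beta$ be its leading degree. Then $\Delta B\leq-cr^{\beta-2}$ for
large $r$. On $\{z=0\}$ we have $\partial_zB\leq-cr^{\beta-1}$ for $s<0$ and
$B=r^{\beta-1}$ for $s>0$. Now \eqref{eq:consistency} with $S=Cr^\beta$ gives
\eqref{eq:barriers}. The hypothesis on $W$ implies $A\leq Cr^{5/6}$, so $W$ is
regular with a constant depending only on $M$. Finally,
$\NN W=\NN(Kh)\pm A\,LG$ and $7/3<5/2$.
\end{proof}

\begin{lemma}[Regularity of equilibria]\label{lem:regular}
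Let $K\in[M^{-1},M]$ and $|u-Kh|\leq C_0G$. There is $M'=M'(M,C_0)$ such that
$u$ is $M'$-regular at every site $x$ with $r(x)\geq M'$ for which $\NN u=0$
within distance $r(x)/2$ of $x$.
\end{lemma}
\begin{proof}
Put $w=u-Kh$ and consider the cube of half-side $n\asymp r^{1/3}$ about $x$.
There $w$ and all strains of $u$ are $O(r^{-1/3})$. If the cube meets the
ligament, extend $u$ and $h$ oddly in $z$; if it meets the face, extend them
evenly. We have $\tau(\xi)=\xi+O(\xi^3)$, while $f(u)=2u+O(r^{-3/2})$ on the
ligament and $f(u)=O(r^{-3/2})$ on the face. Hence the discrete Laplacian
satisfies $\Delta_1w=O(r^{-1})$. The interior estimate for this operator
\cite{brandt} states that, for $y\sim x$,
\[
 |w(y)-w(x)|\leq C\bigl(n^{-1}\max|w|+n\max|\Delta_1w|\bigr),
\]
with maxima over the cube. The right side is $O(r^{-2/3})$. Together with
\eqref{eq:sizes}, this gives the claim.
\end{proof}

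\section{Position of the front and compactness}

\begin{proposition}[Uniform width]\label{prop:width}
Every $(e,K)$-crack satisfies $|u-Kh|\leq CG$, with $C$ depending on $u$.
If $u$ is ordered and $K\in[M^{-1},M]$, there is a number $\sigma$, called a
\emph{position} of $u$, such that
\begin{equation}\label{eq:width}
 |u-Kh_\sigma|\leq C_0G_\sigma ,
\end{equation}
where $C_0$ depends on $M$ but not on $u$ or $e$.
\end{proposition}
\begin{proof}
For $0<\eps\leq K/2$ put $W^{\pm,\eps}=(K\pm\eps)h\pm G$, and put
$W^\pm=Kh\pm G$. These functions are strict supersolutions and subsolutions for
$r\geq\rho_0$. Outside a cylinder, $u\leq(K+\eps)h$. Inside it $u$ is bounded,
while $h_\sigma\to\infty$ as $\sigma\to\infty$. Hence there is a least
$\sigma_1(\eps)$ such that $u\leq W^{+,\eps}_\sigma$ for all
$\sigma\geq\sigma_1(\eps)$. It is bounded below uniformly in $\eps$, because
the barrier tends to zero at each site as $\sigma\to-\infty$.

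For bounded $\sigma$, the inequality $u\leq W^{+,\eps}_\sigma$ holds outside a
fixed cylinder. At $\sigma=\sigma_1(\eps)$, the difference must therefore have
infimum zero on that cylinder. By Lemma~\ref{lem:basic}(a) and strictness, the
infimum is approached only where $r_\sigma<\rho_0$. Thus $u\geq c$ at one such
site. Since $u\to0$ as $s\to\infty$ at bounded height, $\sigma_1(\eps)$ is also
bounded above.

Slide $W^{-,\eps}_\sigma$ from $\sigma=-\infty$ in the same way, and let
$\eps\to0$ along a sequence. We obtain $\sigma_1,\sigma_2$ and sites $x_1,x_2$
with
\begin{gather}
 u\leq W^+_\sigma\quad(\sigma\geq\sigma_1),\qquad
 u\geq W^-_\sigma\quad(\sigma\leq\sigma_2),\label{eq:slide}\\
 u(x_1)\geq c,\qquad u(x_2)\leq C,\qquad r_{\sigma_i}(x_i)\leq\rho_0+1,
 \label{eq:touch}
\end{gather}
where $c,C$ depend only on $M$. By \eqref{eq:h} and \eqref{eq:sizes}, a bounded
shift changes $W^\pm$ by $O(G)$. This proves the first claim, and reduces
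\eqref{eq:width} to a uniform bound for $|\sigma_1-\sigma_2|$.

Evaluating $W^-_{\sigma_2}\leq W^+_{\sigma_1}$ on $P$ near $s=\sigma_1$ gives
$\sigma_2-\sigma_1\leq C$. Now let $u$ be ordered. Then \eqref{eq:touch},
monotonicity in $s$, and Lemma~\ref{lem:basic}(b) along vertical lines give
$c\leq u\leq C$ on the part of $P$ where
\begin{equation}\label{eq:strip}
 \sigma_2+\rho_0+1<s<\sigma_1-\rho_0-1.
\end{equation}
In a half-ball of radius $\ell=(\sigma_1-\sigma_2)/4$ centered in the middle of
this strip, $u\leq W^+_{\sigma_1}\leq C\sqrt\ell$. Lemma~\ref{lem:plateau}
bounds $\ell$.
\end{proof}

A lattice translation brings a position into $[0,1]$. Since \eqref{eq:width}
passes to pointwise limits, we obtain the following consequence.

\begin{corollary}[Compactness]\label{cor:compact}
Let $u_n$ be ordered $(e_n,K_n)$-cracks with bounded positions, where
$e_n\to e$ and $K_n\to K\in(0,\infty)$. A subsequence converges pointwise to an
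$(e,K)$-crack that satisfies \eqref{eq:width} and $u(\cdot+k)\leq u$ for
$k\cdot e>0$. The limit is ordered if $e$ is irrational or if $e_n=e$ for all
$n$.
\end{corollary}

\section{Changing the load}

\begin{lemma}[Lowering and raising the load]\label{lem:cap}
Suppose an $(e,K_1)$-supercrack exists. For every $K\in(0,K_1)$ and every
$\sigma$ there is an ordered $(e,K)$-supercrack above $Kh_\sigma$. Similarly,
an $(e,K_2)$-subcrack yields an ordered $(e,K)$-subcrack below $Kh_\sigma$ for
every $K>K_2$.
\end{lemma}
\begin{proof}
Let $u$ be the supercrack and put $v=\min(u,Kh+AG)$. Wherever $Kh+AG\leq u$ we
have $AG\leq Ch$, which forces $r\geq\rho_0$ if $A$ is large. By
Lemma~\ref{lem:barrier}, $v$ is an $(e,K)$-supercrack. It exceeds $Kh$ outside
a cylinder and has a positive lower bound inside, so $v\geq Kh_{\sigma_0}$ for
some $\sigma_0$. The infimum of $v(\cdot-k)$ over
$k\cdot e\geq\sigma-\sigma_0$ has the required properties.

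For a subcrack use $\max(u,Kh-AG)$. Wherever $Kh-AG\geq u\geq0$, the radius is
large, and so $Kh-AG\geq u\geq K_2h/2$. Lemma~\ref{lem:barrier} applies again,
and we take a supremum of translates.
\end{proof}

\begin{corollary}[Intermediate loads]\label{cor:between}
If an $(e,K_1)$-supercrack and an $(e,K_2)$-subcrack exist, with $K_2<K_1$,
then there is an ordered $(e,K)$-crack for every $K\in[K_2,K_1]$.
\end{corollary}
\begin{proof}
For interior $K$ use Lemma~\ref{lem:cap} with $\sigma=0$ and
Lemma~\ref{lem:basic}(c). Corollary~\ref{cor:compact} gives the endpoints.
\end{proof}

\begin{lemma}[Approximate cracks]\label{lem:approx}
Given $C_0$ and positive $K\neq K_1$, there are $\rho,\eps>0$, independent of
$e$, with the following property. Suppose
\[
 u\geq h/C_0,\qquad |u-K_1h|\leq C_0G,\qquad
 |\NN u|\leq\eps\ \text{ on }\{r\leq\rho\}.
\]
Then there is an $(e,K)$-supercrack if $K<K_1$, and an $(e,K)$-subcrack if
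$K>K_1$.
\end{lemma}
\begin{proof}
Let $K<K_1$. As above, choose $A$ so that $W=Kh+AG$ is a supersolution wherever
$W\leq u$. Choose $\rho$ so that $u-W\geq ch$ for $r>\rho$. Take $\zeta$ from
Lemma~\ref{lem:basic}(d) with $\Sigma=\{r>\rho\}$. Let its amplitude $\mu$ be
so small that $u-\zeta>0$ for $r\leq\rho+1$ and $u-\zeta>W$ for
$\rho<r\leq\rho+1$. Put $v=\min(u-\zeta,W)$ for $r\leq\rho+1$, and $v=W$
elsewhere. Where $v=W$ we have $W\leq u$. At all other sites $r\leq\rho$, and
$\NN(u-\zeta)\leq\eps-\zeta\leq0$ if $\eps\leq\mu\kappa^{\rho+1}$. Hence $v$ is
a supercrack. For $K>K_1$ use $\max(u+\zeta,Kh-AG)$.
\end{proof}

\section{The renormalized energy and the Griffith load}

In this section $e$ is rational, until the last step of
Proposition~\ref{prop:griffith}. Put $\delta=1/|k_0|$, so that $s$ ranges over
$\delta\ZZ$. All functions are $k_0$-periodic, and sums run over one period.
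Write $Tu(s,z)=u(s-\delta,z)$ and $F(\xi)=\int_0^\xi f$, so that
$F(\infty)=\gamma/2$. Let
\[
 \psi[a|a_0]=\psi(a)-\psi(a_0)-\psi'(a_0)(a-a_0),
\]
and define $F[a|a_0]$ in the same way.

Fix $K$ and consider functions of the form $Kh+O(G)$. Such a function $u_0$ is
a \emph{reference state} if $\sum|\NN u_0|G<\infty$ and $D(u_0-Kh)\in\ell^2$.
Every $Kh_\sigma$ is one, by \eqref{eq:residual}. So is every ordered
$(e,K)$-crack $u$. Indeed, $w=u-Kh=O(G)$ solves $Lw=-\NN(Kh)$, and testing with
$\chi^2w$ as in \eqref{eq:cacc} bounds $\sum_b|D_bw|^2$. For a reference state
define
\[
 E(u|u_0)=\sum_b\psi[D_bu|D_bu_0]+\sum_PF[u|u_0]-\sum(\NN u_0)(u-u_0),
 \qquad E(u)=E(u|Kh).
\]
The first sum has nonnegative terms. The second converges absolutely, since its
terms are $O(r^{-8/3})$ on both the face and the ligament. The third converges
absolutely by assumption.

\begin{lemma}[Energy of a translation]\label{lem:energy}
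For reference states $u_0,u_1$,
\begin{equation}\label{eq:cocycle}
 E(u|u_0)=E(u|u_1)+E(u_1|u_0).
\end{equation}
Moreover $E(Tu)=E(u)+J$, where $J=\gamma/2-\pi K^2/8$.
\end{lemma}
\begin{proof}
Both sides of \eqref{eq:cocycle} are infinite unless $D(u-u_1)\in\ell^2$. In
that case use
\[
 \psi[a|a_0]=\psi[a|a_1]+\psi[a_1|a_0]+(\tau(a_1)-\tau(a_0))(a-a_1)
\]
and its analogue for $F$. Summation by parts turns the sum of the last terms
into $-\sum(\NN u_1-\NN u_0)(u-u_1)$. A cutoff at radius $R$ justifies this,
since $\sum G^2|D\chi|^2=O(R^{-2/3})$. This proves \eqref{eq:cocycle}.

Reindexing gives $E(Tu|Kh_\delta)=E(u)$. Thus $E(Tu)=E(u)+J$ with
$J=E(Kh_\delta)$, and $nJ=E(Kh_\ell)$ for $\ell=n\delta$. We compute $J$ by
letting $n\to\infty$. Put $w=K(h_\ell-h)$. The sum of $F(Kh_\ell)-F(Kh)$ over
$P$ telescopes, so
\[
 nJ=\sum_b\psi[KD_bh_\ell|KD_bh]+\frac{n\gamma}2-\sum_Pf(Kh)w-\sum\NN(Kh)\,w .
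\]
The last sum is $O(\sqrt\ell)$, because $|w|\leq C\sqrt\ell$ and $\NN(Kh)$ is
summable. On the ligament $f(Kh)=(K+o(1))/(2\sqrt s)$ as $s\to\infty$, and the
sites of $P$ outside $0<s<\ell$ contribute $O(\sqrt\ell)$. Hence
\[
 \sum_Pf(Kh)w=\frac{K^2}\delta\int_0^\ell\frac{\sqrt{\ell-s}}{2\sqrt s}\,\dd s
 +o(n)=\frac{\pi K^2}4n+o(n).
\]
We have $|Dw|\leq C(r^{-1/2}+r_\ell^{-1/2})$, and $|Dw|\leq C\ell r^{-3/2}$ for
$r>2\ell$. After rescaling by $\ell$, the first sum is therefore a convergent
Riemann sum, and it equals
$(2\delta)^{-1}\int_{z>0}|\nabla w|^2\,\dd s\,\dd z+o(n)$. By Green's formula,
this integral is $-\int_0^\ell w\,\partial_zw\,\dd s=\pi K^2\ell/4$. The value
of $J$ follows.
\end{proof}

\begin{proposition}[A crack at the Griffith load]\label{prop:griffith}
For every direction $e$ there is an ordered $(e,K_G)$-crack.
\end{proposition}
\begin{proof}
Let $e$ be rational and $K=K_G$, so that $J=0$. With $W^\pm=Kh\pm G$ and $\ell$
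large, put
\[
 \underline W=\sup_{\sigma\leq-\ell}W^-_\sigma,\qquad
 \overline W=\inf_{\sigma\geq\ell}W^+_\sigma .
\]
Both extrema are attained at each site, both functions are ordered, and
$0<\underline W<Kh_{-\ell}<Kh_\ell<\overline W$. The class
$\underline W\leq u\leq\overline W$ is compact under pointwise convergence. On
it $E$ is lower semicontinuous, by Fatou's lemma and dominated convergence, and
$E(Kh)=0$. So minimizers exist.

Convexity of $\psi$ gives $E(u\wedge v)+E(u\vee v)\leq E(u)+E(v)$. The compact
set of minimizers is thus closed under minima and has a least element $u$. The
functions $u\wedge Tu$ and $T^{-1}(u\vee Tu)$ are admissible, and their
energies add up to at most $2E(u)$. Hence $u\wedge Tu$ is a minimizer, so
$u\leq Tu$ and $u$ is ordered.

Any minimizer satisfies $\NN u\geq0$ where $u>\underline W$, and $\NN u\leq0$
where $u<\overline W$. At a site where $u=\overline W=W^+_\sigma$ we get
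$\NN W_\sigma^+\geq0$, so $r_\sigma<\rho_0$. Lower contact is similar. All
contact sites therefore have $z<\rho_0$ and satisfy
\begin{equation}\label{eq:contact}
 s>\ell-\rho_0,\ \ u\geq c\qquad\text{or}\qquad s<-\ell+\rho_0,\ \ u\leq C .
\end{equation}

Repeat the sliding argument of Proposition~\ref{prop:width} for the least
minimizer, keeping $\sigma_1(\eps)$ and $\sigma_2(\eps)$ in $[-\ell,\ell]$.
Where $u$ touches $W^{+,\eps}_\sigma$ we have $u>Kh_{-\ell}>\underline W$, so
$u$ is a subsolution there. The lower barrier is treated symmetrically. We
obtain \eqref{eq:slide}. If $\sigma_1=-\ell$ or $\sigma_2=\ell$, then
$\sigma_1\leq\sigma_2$. Otherwise \eqref{eq:touch} holds, and the strip
\eqref{eq:strip} contains no contact site. In every case
$\sigma_1-\sigma_2\leq C$, with $C$ independent of $\ell$.

A translate of $u$ thus satisfies \eqref{eq:slide} with $\sigma_1=C+1$ and
$\sigma_2=-C-1$. For large $\ell$ it is admissible, hence minimizing, and
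neither alternative in \eqref{eq:contact} can occur. It is an ordered crack.
Irrational directions follow from Corollary~\ref{cor:compact}.
\end{proof}

\begin{lemma}[Bounds on the load]\label{lem:bounds}
There is $M_0$ such that the load of every ordered crack with a rational
direction lies in $[M_0^{-1},M_0]$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:energy} gives $E(T^{\pm n}u|u)=\pm nJ$. Discarding the
nonnegative bulk sum and telescoping yields
\[
 \sum_Pf(u)(u-T^{-n}u)\leq\frac{\pi K^2}8n\leq\sum_Pf(u)(T^nu-u).
\]
Choose $n\geq1$ so that $T^n$ is translation by a unit lattice vector. Each sum
splits into $n$ sums along lattice lines. Along such a line $u$ increases from
$0$ to $\infty$, with consecutive ratios at most $C_H$. Therefore
\[
 0<\int_0^\infty\min_{[\xi,C_H\xi]}f\,\dd\xi\leq\frac{\pi K^2}8
 \leq\int_0^\infty\max_{[\xi/C_H,\xi]}f\,\dd\xi<\infty.\qedhere
\]
\end{proof}

\section{Irrational directions and the trapping interval}\label{sec:irrational}

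Let $I(e)$ be the set of loads of cracks with direction $e$. By
Proposition~\ref{prop:griffith} and Corollaries~\ref{cor:compact}
and~\ref{cor:between}, it is an interval that contains $K_G$ and is closed in
$(0,\infty)$. Each of its points is the load of an ordered crack.

\begin{proposition}[Tilting an irrational front]\label{prop:tilt}
Let $e$ be irrational, let $K_1\in I(e)$, and let $K$ lie strictly between
$K_G$ and $K_1$. Then $K\in I(e')$ for all $e'$ near $e$.
\end{proposition}
\begin{proof}
An ordered $(e,K_1)$-crack is a nonincreasing function of $s$ on the dense set
$\ZZ^2\cdot e$. Its right limits define a right-continuous function $U(s,z)$
for all real $s$. Every function $x\mapsto U(x'\cdot e+a,z)$, $a\in\RR$, is an
equilibrium, and $U\geq ch$ and $|U-K_1h|\leq CG$. If
$|\Theta-\mathrm{id}|\leq1$, then
\[
 u'(x)=U\bigl(\Theta(x'\cdot e'),z\bigr)
\]
satisfies the first two hypotheses of Lemma~\ref{lem:approx} in direction $e'$,
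with a fixed $C_0$. Let $\rho,\eps$ be supplied by that lemma. We choose
$\Theta$ so that the large jumps of $U$ keep their relative lattice positions.

Put $\eps'=\eps/(8\lambda_1)$. Let $\mathcal J$ be the finite set of
$p\in[-\rho-3,\rho+3]$ at which some $U(\cdot,z)$ with $z\leq\rho$ jumps by
more than $\eps'$. Choose a representative $p_j$ of each coset of
$\ZZ^2\cdot e$ that meets $\mathcal J$. Since $e$ is irrational, a point of
these cosets has a unique expression $p=p_j+k\cdot e$. Put $p'=p_j+k\cdot e'$.
Restrict $p$ to the finite set $\{p_0+k\cdot e:p_0\in\mathcal J,\ |k|\leq1\}$.
For $e'$ near $e$, the map $p'\mapsto p$ is increasing. It extends to an
increasing homeomorphism $\Theta$ of $\RR$, with
$\sup|\Theta-\mathrm{id}|\to0$ as $e'\to e$.

For $p\in\mathcal J$ and a unit lattice vector $k$,
\[
 \Theta(s+k\cdot e')\geq p\iff s\geq(p-k\cdot e)'
 \iff\Theta(s)+k\cdot e\geq p .
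\]
Thus $\Theta(s+k\cdot e')$ and $\Theta(s)+k\cdot e$ are uniformly close and lie
on the same side of every large jump. For $e'$ sufficiently near $e$ and
$|s|,z\leq\rho$, the values of $U$ at these two points differ by at most
$2\eps'$. Comparing $u'$ at a site with the equilibrium
$U(\,\cdot\,+a,z)$ whose argument agrees with it there gives
$|\NN u'|\leq8\lambda_1\eps'=\eps$ in the cylinder of radius $\rho$. Apply
Lemma~\ref{lem:approx}, and then Corollary~\ref{cor:between} with the
$(e',K_G)$-crack.
\end{proof}

\begin{corollary}[The trapping interval]\label{cor:interval}
For every $e$, $I(e)=[K_-(e),K_+(e)]\subset[M_0^{-1},M_0]$. The function $K_+$
is upper semicontinuous, $K_-$ is lower semicontinuous, and both are continuous
at irrational directions.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:bounds} gives the bounds at rational directions, and
Proposition~\ref{prop:tilt} transfers them to irrational ones.
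Corollary~\ref{cor:compact} gives the stated semicontinuity.
Proposition~\ref{prop:tilt} gives the opposite semicontinuity at irrational
directions.
\end{proof}

\section{Long-range interaction along the front}\label{sec:measure}

Fix $M$, let $\Omega=\{r>\rho\}$, and let $L$ be $M$-regular on $\Omega$. For a
set $D$, let $\partial D$ consist of the sites outside $D$ with a neighbor in
$D$. If $\Phi$ is a function of $(r,t)$, then
$\Delta(\eta\Phi)=\eta(\Phi_{rr}+\Phi_{tt})$. On $\{z=0\}$ the product
$\eta\Phi$ vanishes for $s>0$ and has zero normal derivative for $s<0$. Hence,
for harmonic $\Phi$ with $r^j|\nabla^j\Phi|\leq S$ near the site for
$0\leq j\leq3$, Lemma~\ref{lem:consistency} gives
\begin{equation}\label{eq:etaphi}
 |L(\eta\Phi)|\leq C\omega Sr^{-8/3}.
\end{equation}
Take $\Phi=1$ and $\Phi=r$, and use \eqref{eq:barriers}. For a constant
$C_1=C_1(M)$, the functions
\[
 \overline\eta=\eta+C_1Z,\qquad\underline\eta=\eta-C_1Z,\qquad
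 \overline h=h+C_1Y
\]
then satisfy
\begin{equation}\label{eq:modes}
 L\overline\eta\leq0\leq L\underline\eta,\qquad L\overline h\leq0
 \qquad\text{in }\Omega.
\end{equation}
For large $\rho$, both $\overline\eta$ and $\underline\eta$ lie between
$\eta/2$ and $2\eta$ on $\Omega\cup\partial\Omega$.

\begin{proposition}[Tails of the harmonic measure]\label{prop:measure}
Let $\rho$ be sufficiently large, depending on $M$. For bounded data $\varphi$
on $\partial\Omega$ there is a unique solution $w=\HH\varphi$ of $Lw=0$ in
$\Omega$ with $w=\varphi$ on $\partial\Omega$ and $w=O(G)$. For $y\in\Omega$ we
have $\HH\varphi(y)=\int\varphi\,\dd\nu_y$, where $\nu_y$ is a positive measure
and
\[
 \nu_y\{|t|\geq m\}\leq\frac C{1+m}\quad(m\geq0),\qquad
 \nu_y\{t\leq-m\}\geq\frac cm\quad(m\geq m_0).
\]
The constants depend on $M,\rho,y$, but not on $L$.
\end{proposition}
\begin{proof}
\emph{Maximum principle.} Let $D\subset\Omega$. Suppose $Lw\geq0$ in $D$,
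$w\leq0$ on $\partial D$, and $w\leq CG$. If $\mu=\sup_Dw/Y$ were positive, it
would be approached within a cylinder, since $G/Y\to0$. There
$0\leq Lw\leq\mu LY+C(\mu Y-w)$, contrary to \eqref{eq:barriers}. So $w\leq0$.
This gives uniqueness and positivity. Lemma~\ref{lem:basic}(c), with multiples
of $\pm\overline\eta$, gives existence. By \eqref{eq:modes},
\begin{equation}\label{eq:Hone}
 c\eta\leq\HH1\leq C\eta .
\end{equation}

\emph{Upper bound.} We claim that, for $m>0$,
\begin{equation}\label{eq:upper}
 \HH\one_{\{|t|\geq m\}}\leq C\eta\Bigl(\frac rm+\frac{t^2}{m^2}\Bigr).
\end{equation}
By \eqref{eq:Hone} it suffices to consider $D=\Omega\cap\{r<m,\ |t|<m\}$. The
function $\Phi=(t^2-r^2)/m^2+2r/m$ is harmonic, and \eqref{eq:etaphi} holds in
$D$ with $S=C(t^2/m^2+r/m)$. Formula \eqref{eq:consistency}, applied to $t^2Z$
with $S=Cr^{-2/3}(t^2+r^2)$, gives
\[
 L(t^2Z)\leq-c\,\omega t^2r^{-8/3}+Cr^{-2/3}.
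\]
In $D$ we have $r^{-2/3}m^{-2}\leq r^{-5/3}m^{-1}$. We can therefore choose
$C_2$ and then $C_3$, depending only on $M$, so that
\[
 B=\eta\Phi+C_2m^{-2}t^2Z+C_3m^{-1}Y
\]
satisfies $LB\leq0$ in $D$. For large $\rho$, \eqref{eq:sizes} gives
$B\asymp\eta(r/m+t^2/m^2)$ on $D\cup\partial D$. At each site of $\partial D$,
either the data vanish or $B\geq c\eta$. The maximum principle proves
\eqref{eq:upper}. In particular, the positive functional
$\varphi\mapsto\HH\varphi(y)$ is tight. It is thus given by a measure, and this
measure satisfies the first bound.

\emph{Lower bound.} Let $w=\HH\one_{\{t\leq-m\}}$ and
$\varrho^2=r^2+(t+2m)^2$. Apply \eqref{eq:upper} with $t+2m$ in place of $t$.
Together with \eqref{eq:Hone} it gives
\[
 w\geq\HH1-\HH\one_{\{|t+2m|\geq m\}}\geq c\eta
 \qquad\text{for }\varrho\leq\delta m,
\]
where $\delta>0$ is a small constant. Put $D=\Omega\cap\{\varrho>\delta m\}$ and
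$\Phi=mr/\varrho^2$. This function is harmonic. For $\varrho\geq\delta m/2$ it
is bounded and satisfies $r^j|\nabla^j\Phi|\leq Cr/m$. Hence, for large
constants $C_4,C_5$,
\[
 B=\eta\Phi-m^{-1}(C_4Y+C_5\overline\eta)
\]
satisfies $LB\geq0$ in $D$, $B\leq0$ on $\partial D\cap\partial\Omega$, and
$B\leq C\eta$. The maximum principle gives $B\leq Cw$ in $D$. At a fixed site,
\[
 mB\longrightarrow h/4-C_4Y-C_5\overline\eta\qquad(m\to\infty).
\]
The limit is positive at a site $y_1$ sufficiently far above $y$. So
$w(y_1)\geq c/m$, and Lemma~\ref{lem:basic}(b) along the vertical line gives
$w(y)\geq c/m$.
\end{proof}

\section{Kinks at rational directions}\label{sec:kinks}

Let $e$ be rational and take $e^\perp=k_0/|k_0|$. Periodic means $k_0$-periodic.
The finite set
\[
 Q=\{r\leq\rho,\ 0\leq t<|k_0|\}
\]
is one period of the cylinder of radius $\rho$.

\begin{proposition}[Kink loads are interior]\label{prop:interior}
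If an $(e,K)$-kink exists, then $K_-(e)<K<K_+(e)$.
\end{proposition}
\begin{proof}
We construct a supercrack with load larger than $K$. Put $u_n=u(\cdot+nk_0)$.
By Lemma~\ref{lem:basic}(a), $u_{n+1}<u_n$ at every site. By
Proposition~\ref{prop:width}, $|u_n-Kh|\leq C_0G$ for some $C_0$. Hence $u_n$
decreases to a periodic crack $u_\infty$. Let $M$ be twice the constant $M'$
that Lemma~\ref{lem:regular} assigns to the bound $(C_0+1)G$. Fix $\rho\geq M$
so that the results of Section~\ref{sec:measure} hold. The constants $c_i$ and
$C$ below do not depend on the parameters $\eps$ and $R$ chosen next.

\emph{Step 1: a place where the front varies slowly.}
Let $\eps>0$ be small and $n_0\geq3$ large. The sequence
\[
 n\longmapsto\sum_{x\in Q}u_n(x)+\eps\log\log n,\qquad n\geq n_0,
\]
attains its minimum at some $R$. Each term of the sum decreases with $n$.
Therefore, for $x\in Q$ and $j\geq0$,
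\begin{equation}\label{eq:slow}
 u_R(x)-u_{R+j}(x)\leq\eps\log\frac{\log(R+j)}{\log R}
 \leq\eps\,\frac{\log(1+j/R)}{\log R}.
\end{equation}

\emph{Step 2: a periodic configuration.}
On $\{r\leq\rho\}$ let $v$ be the periodic function equal to $u_R$ on $Q$. Then
$u_\infty\leq v\leq u_\infty+\mu_RG$ there, with $\mu_R\to0$ as $R\to\infty$.
For large $n_0$, \eqref{eq:barriers} shows that $u_\infty+\mu_RG$ is a
supersolution in $\Omega$. Extend $v$ to $\Omega$ as the least supersolution
above $u_\infty$ with these exterior values. It is periodic, $\NN v=0$ in
$\Omega$, and $u_\infty\leq v\leq u_\infty+\mu_RG$ everywhere. It is
$M$-regular on $\Omega$. For $r>2\rho$ this follows from
Lemma~\ref{lem:regular}, and for $r\leq2\rho$ from the smallness of $\mu_R$.

\emph{Step 3: the gain exceeds the loss.}
Let $w=u_R-v$, and let $L$ be the corresponding secant operator. Then $Lw=0$ in
$\Omega$ and $w=O(G)$, so Proposition~\ref{prop:measure} applies. For $x\in Q$
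we have $w(x+jk_0)=u_{R+j}(x)-u_R(x)$. Put $c_1=\min_Q(u_0-u_1)>0$. By
monotonicity and \eqref{eq:slow}, on the cylinder
\[
 w\geq c_1\one_{\{t\leq-|k_0|R\}}-\frac\eps{\log R}\log(1+|t|/R).
\]
Let $y\in\Omega$ be one of the finitely many neighbors of $Q$. The upper tail
bound gives
\[
 \int\log(1+|t|/R)\,\dd\nu_y
 =\int_0^\infty\frac{\nu_y\{|t|\geq m\}}{R+m}\,\dd m\leq C\,\frac{\log R}R .
\]
The lower tail bound now gives $w(y)\geq(c_2-C\eps)/R$. At neighbors of $Q$
inside the cylinder, \eqref{eq:slow} gives $w\geq-\eps/R$. Since $w=0$ on $Q$,
we have $\NN v(x)=-\sum_{y\sim x}a_{xy}w(y)$ for $x\in Q$. For small $\eps$,
periodicity yields
\[
 \NN v\leq C\eps/R\ \text{ on }\{r\leq\rho\},\qquad
 \NN v\leq-c_3/R\ \text{ on }\partial\Omega .
\]

\emph{Step 4: a larger load.}
Put $\tilde v=v+\mu\overline h$. For sufficiently small $\mu>0$ this function
is still $M$-regular on $\Omega$, so $\NN\tilde v\leq0$ there by
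\eqref{eq:modes}. We may also assume $\NN\tilde v\leq\NN v+\eps/R$ on the
cylinder. Take $\zeta$ from Lemma~\ref{lem:basic}(d) with
$\Sigma=\partial\Omega$ and amplitude $c_4/R$, where $c_4$ is a small multiple
of $c_3$. Then $\tilde v-\zeta$ is a supersolution on
$\Omega\cup\partial\Omega$. At the remaining sites
\[
 \NN(\tilde v-\zeta)\leq(C\eps-c_4\kappa^{\rho+1})/R\leq0
\]
if $\eps$ was chosen small. The function $\zeta$ decays exponentially in $r$,
and $\zeta<\tilde v$ for large $R$. Thus $\tilde v-\zeta$ is an
$(e,K+\mu)$-supercrack, and $K<K_+(e)$ by Corollary~\ref{cor:between}.

For the other inequality, use the increasing sequence $u_{-n}$, replace $t$ by
$-t$, and reverse the inequalities. The same steps produce a subcrack
$v-\mu\overline h+\zeta$ with load $K-\mu$.
\end{proof}

\begin{proposition}[Tilted fronts produce kinks]\label{prop:kink}
Let $e$ be rational and trapped. If $e_n\to e$, $e_n\neq e$, $K_n\in I(e_n)$,
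and $K_n\to K$, then there is an $(e,K)$-kink.
\end{proposition}
\begin{proof}
Pass to a subsequence and choose the sign of $k_0$ so that $k_0\cdot e_n>0$.
Let $u_n$ be ordered $(e_n,K_n)$-cracks. Since $e$ is trapped, there is an
ordered $(e,K^*)$-crack $u^*$ with $K^*\neq K$. Suppose $K^*>K$; the other case
is symmetric. The radius $\rho$ of $Q$ will be fixed below.

As $j$ runs through $\ZZ$, the functions $u_n(\cdot+jk_0)$ decrease pointwise
from $\infty$ to $0$. After translating $u_n$ by a multiple of $k_0$, we may
therefore assume that
\[
 u_n(\cdot+k_0)\leq u^*\ \text{ on }Q,\qquad
 u_n>u^*\ \text{ at some site of }Q .
\]
The second condition bounds the positions of $u_n$ below. The first, evaluated
at $(0,0,\frac12)$, bounds them above by a constant $\bar\sigma$ independent of
$\rho$. Let $u$ be a limit given by Corollary~\ref{cor:compact}. Then
$u(\cdot+k_0)\leq u$.

The crack $u$ lies below a translate of itself that satisfies \eqref{eq:width}
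with $\sigma\in[\bar\sigma+1,\bar\sigma+2]$. Hence $u\leq Kh+CG$, with $C$
independent of $\rho$. We could thus choose $\rho$ at the outset so that
$u<u^*$ for $r>\rho$. If $u$ were periodic, we would have $u\leq u^*$
everywhere, with equality at a site of $Q$. Lemma~\ref{lem:basic}(a) would then
give $u=u^*$, which is false. So $u$ is a kink.
\end{proof}

\section{Curved fronts}\label{sec:curved}

We first show that a one-sided far-field bound already restricts the load.

\begin{proposition}[One-sided far fields]\label{prop:onesided}
Let $w$ be a positive equilibrium on $\Lambda$, and let $K>0$. If
$\liminf_{r\to\infty}w/h\geq K$, then $K\leq K_+(e)$. If
$\limsup_{r\to\infty}w/h\leq K$, then $K\geq K_-(e)$.
\end{proposition}
\begin{proof}
In the first case suppose $K_+(e)<K'<K$. By Lemma~\ref{lem:basic}(b),
$w\geq K'h_\sigma$ for some $\sigma\leq0$. Apply Lemma~\ref{lem:cap} to a crack
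with load $K_G$. It gives an ordered $(e,K')$-subcrack
$\underline u\leq K'h_\sigma$. The least supersolution $u$ above $\underline u$
exists because $w$ is a competitor, and it is an ordered equilibrium.

Let $W=K'h+G$. Let $\mu$ be the supremum of $u$ over the union of the ligament
and $\{r\leq\rho_0\}$; it is finite because $u$ is ordered. Outside this union
$W+\mu$ is a supersolution. Indeed, on the face
$\NN(W+\mu)\leq\NN W+f(W)\leq-cr^{-4/3}+Cr^{-3/2}$, and we may enlarge
$\rho_0$. Thus $\min(u,W+\mu)$ is a supersolution above $\underline u$, and
$u\leq W+\mu$. Lemma~\ref{lem:plateau} now shows that $u\to0$ on $P$ as
$s\to\infty$. By Lemma~\ref{lem:basic}(b) the same is true at every height. So
$u\leq W_\sigma$ on $\{r_\sigma\leq\rho_0\}$ for large $\sigma$, and minimality
gives $u\leq W_\sigma$ everywhere. Then $u$ is an $(e,K')$-crack, a
contradiction.

In the second case suppose $K<K'<K_-(e)$. There is an ordered
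$(e,K')$-supercrack $\overline u\geq\max(w,K'h)$. The greatest subsolution $u$
below it is an ordered equilibrium with $0<w\leq u\leq Ch$. By
Lemma~\ref{lem:plateau} and Lemma~\ref{lem:basic}(b), $u\to\infty$ as
$s\to-\infty$ at every height. For very negative $\sigma$, the function
$\max(u,K'h_\sigma-G_\sigma)$ is therefore a subsolution below $\overline u$,
so it equals $u$. Again $u$ is an $(e,K')$-crack.
\end{proof}

\begin{lemma}[Relative flatness]\label{lem:flat}
Let $u_N$ be as in Theorem~\ref{thm:macro}, and let $0<\eps\leq1$. For large
$N$ we have $u_N\geq(K-\eps)h_{-\eps N}$ in $B_{3N/4}$. Under the additional
hypothesis of that theorem, also $u_N\leq(K+\eps)h_{\eps N}$ in $B_{3N/4}$.
\end{lemma}
\begin{proof}
Write $|u_N-Kh|\leq\mu\sqrt N$ with $\mu\to0$, and put $\ell=\eps N/16$. Every
site has $r_\sigma\geq\eps N/2$ for at least one $\sigma\in\{0,-\eps N\}$, and
$u_N\geq Kh_\sigma-\mu\sqrt N$ for both. It suffices to prove
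$u_N\geq(K-o(1))h_\sigma$ at such a site $x_0\in B_{3N/4}$. This is immediate
if $z\geq\ell$ or $s\leq\sigma$ at $x_0$, since then $h_\sigma\geq c\sqrt N$.

Otherwise, on $D=\{|x'-x_0'|<\ell,\ z<\ell\}$ put
\[
 \Psi=\ell^{-2}\bigl(|x'-x_0'|^2-3z^2\bigr)+\ell^{-1}(5z+C_*),\qquad
 V=Kh_\sigma-G_\sigma-\mu\sqrt N\,\Psi .
\]
Then $\Psi\geq1$ on $\partial D$, so $V\leq u_N$ there. Suppose $V-u_N$ has a
positive maximum $a$ at $x\in D$. Then $\NN(V-a)(x)\leq0$. On the other hand,
\[
 \NN(V-a)=\NN(Kh_\sigma-G_\sigma)-L(\mu\sqrt N\,\Psi+a),
\]
and the first term on the right is positive. If $x\notin P$, the coefficients
$a_{xy}$ satisfy \eqref{eq:coeff}, so
$L\Psi=-2\ell^{-2}+O(\ell^{-13/6})<0$. If $x\in P$, then
$0\leq V-a\leq Kh_\sigma=o(1)$ at $x$, so $q\geq1$ and
$L\Psi\leq(C-C_*)/\ell<0$ for large $C_*$. Both cases are contradictory. Hence
$u_N\geq V$ in $D$. At $x_0$ we have $\sqrt N\,\Psi\leq Cz/\sqrt N\leq
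Ch_\sigma$ by \eqref{eq:h}, which proves the lower bound.

The upper bound is immediate where $h_{\eps N}\geq c\sqrt N$. Elsewhere repeat
the argument with $V=Kh+G+\mu\sqrt N\,\Psi$. At a touching site in $P$ the
additional hypothesis makes $u_N$ small, so again $q\geq1$.
\end{proof}

\begin{proposition}[Blow-up at a touching point]\label{prop:blowup}
Let $u_N$ be as in Theorem~\ref{thm:macro}, and let $0<K'<K$. There are
directions $e'$ arbitrarily close to $e$ and positive equilibria $w$ on
$\Lambda$ with $\liminf w/h^{e'}\geq K'$. Under the additional hypothesis, the
same holds for every $K'>K$ with $\limsup w/h^{e'}\leq K'$.
\end{proposition}
\begin{proof}
Let $\delta$ be small, $R=N/\delta$, and $|\sigma|\leq\delta^2N$. Put
$d=|x'-(\sigma-R)e|-R$. Let $\tilde r,\tilde h,\tilde G$ be $r,h,G$ evaluated
at $(d,z)$ in place of $(s,z)$, and define
\[
 V^\sigma=K'(1+\tilde r/R)\tilde h-\tilde G .
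\]
On functions of $(d,z)$ we have
$\Delta=\partial_d^2+\partial_z^2+(R+d)^{-1}\partial_d$. Also
$\Delta(rh)=2h/r$, and $\tilde r\leq2\delta R$ in $B_N$. Hence
\[
 \Delta\bigl((1+\tilde r/R)\tilde h\bigr)
 =\frac{\tilde h}{\tilde rR}\Bigl(\frac32+O(\delta)\Bigr)\geq0,
\]
while the curvature changes $\Delta\tilde G$ only by
$O(\delta\tilde r^{-7/3})$. The derivative bounds and the boundary conditions
on $\{z=0\}$ are unchanged. The proofs of Lemmas~\ref{lem:consistency}
and~\ref{lem:barrier} therefore show that $V^\sigma$ is a strict subsolution in
$B_N\cap\{\tilde r\geq\rho_0\}$.

In $B_N$ we have $d\geq s-\sigma+t^2/(3R)$. Consider the shell
$N/2\leq|x|\leq3N/4$. Where $r\leq\sqrt\delta N$, this gives
$d\geq s+\delta^2N$, so $\tilde h\leq h_{-\delta^2N}$. Where
$r\geq\sqrt\delta N$, \eqref{eq:h} gives
$\tilde h\leq h_{\delta^2N}\leq(1+C\delta)h_{-\delta^2N}$. By
Lemma~\ref{lem:flat} with $\eps=\delta^2$, we have $V^\sigma<u_N$ in the shell
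for every $\sigma$, provided $\delta$ is small and $N$ is large. For
$\sigma=-\delta^2N$ this inequality holds throughout $B_{3N/4}$. For
$\sigma=\delta^2N$ it fails at $(0,0,\frac12)$.

At the first $\sigma$ for which it fails, $V^\sigma$ touches $u_N$ from below
at a site $x_N\in B_{N/2}$. By strictness $\tilde r(x_N)<\rho_0$, so
$u_N(x_N)\leq C$. Translate $x_N'$ to the origin. By
Lemma~\ref{lem:basic}(b), a subsequence of $u_N$ converges to an equilibrium
$w\geq0$ on $\Lambda$. Along a further subsequence, $d$ converges to
$x'\cdot e'-\sigma'$ with $|e'-e|\leq C\delta$. Thus
$w\geq K'h_{\sigma'}-G_{\sigma'}$ in direction $e'$, and $w>0$ by
Lemma~\ref{lem:basic}(b).

For the second assertion use $d=R-|x'-(\sigma+R)e|$ and
$V^\sigma=K'(1-\tilde r/R)\tilde h+\tilde G$, and decrease $\sigma$ from
$\delta^2N$. At $\sigma=-\delta^2N$ the inequality $u_N<V^\sigma$ fails on $P$
near $s=-\delta^2N/2$, $t=0$. At the touching site $c\leq u_N\leq C$, so the
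limit is again positive.
\end{proof}

\section{Potentials with trapped directions}\label{sec:examples}

\begin{proposition}[Steep laws]\label{prop:steep}
For $\xi\geq0$ put
\[
 f^\sharp(\xi)=\max_{0\leq a\leq\xi}\{f(a)-5\lambda_1(\xi-a)\},\qquad
 f^\flat(\xi)=\min_{a\geq\xi}\{f(a)+5\lambda_1(a-\xi)\}.
\]
For every direction $e$,
\[
 K_-(e)^2\leq\frac8\pi\int_0^\infty f^\flat\leq K_G^2
 \leq\frac8\pi\int_0^\infty f^\sharp\leq K_+(e)^2 .
\]
The two middle inequalities are strict if
$\operatorname{ess\,inf}\phi''<-\frac52\lambda_1$.
\end{proposition}
\begin{proof}
We have $f^\flat\leq f\leq f^\sharp$ and $K_G^2=\frac8\pi\int_0^\infty f$. Both
envelopes are Lipschitz, positive on $(0,\infty)$, and equal to $f$ for small
and for large $\xi$. They therefore define laws satisfying (H2). Let $u$ be a
crack for $f^\sharp$ at its own Griffith load. At each $x\in P$ replace $u(x)$
by the largest maximizer $a$ in the definition of $f^\sharp(u(x))$, and call
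the result $v$. Then $v\leq u$, with equality off $P$ and outside a cylinder. A
site of $P$ has five neighbors, so
\[
 \sum_{y\sim x}\tau(v(y)-a)\leq f^\sharp(u(x))+5\lambda_1(u(x)-a)=f(a).
\]
Thus $v$ is a supercrack for $f$, and Corollary~\ref{cor:between} gives the
last inequality. Raising values in the same way with $f^\flat$ gives the first.
Under the steepness condition there are $0<a<\xi$ with
$f(a)-f(\xi)>5\lambda_1(\xi-a)$, so both envelopes differ from $f$.
\end{proof}

\begin{proposition}[Generic laws]\label{prop:generic}
Fix $\psi$, $\phi$, numbers $0<\xi_1<\xi_2$, and $1\leq m\leq\infty$. Let
$\mathcal B$ be the space of even $C^m$ functions supported in
$\{\xi_1\leq|\xi|\leq\xi_2\}$. For $\beta$ in a dense $G_\delta$ subset of
$\mathcal B$, every rational direction is trapped for the law with
$\phi_\beta'=\phi'\exp\beta$.
\end{proposition}
\begin{proof}
By Baire's theorem, it suffices to show that a fixed rational $e$ is trapped
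for an open dense set of $\beta$. Let $u$ be an ordered crack at the Griffith
load of $\phi_\beta$. On $P$, the opening $2u$ takes only finitely many values
in $[\xi_1,\xi_2]$. Choose a nonzero $\beta_1\geq0$ in $\mathcal B$ that
vanishes at these values. Then $u$ is still a crack for $\beta+\eps\beta_1$,
whose Griffith load is strictly larger when $\eps>0$. This proves density.

Now let $e$ be trapped for $\beta$. Take a crack $u$ with load $K_1\neq K_G$,
and take $K$ strictly between these two loads. For $\beta'$ near $\beta$, the
force of $u$ under the new law is uniformly small. The constants in
Lemma~\ref{lem:approx} depend on the law only through its Lipschitz constant
and the bounds in (H2), so they are uniform. The Griffith load is continuous in
$\beta'$. Lemma~\ref{lem:approx} and Corollary~\ref{cor:between} therefore show
that $e$ is trapped for $\beta'$.
\end{proof}

The computation in \cite{qian} supplies a further example; nothing else in this
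paper depends on it. Let $\phi(\xi)=(1-e^{-3\xi^2})/6$, for which
$K_G=\sqrt{2/(3\pi)}=0.46065\ldots$. That paper certifies odd two-dimensional
equilibria $u=Kh+v$ at a load below $0.45923$ and at a load above $0.46219$. In
both, $v$ has finite energy on the slit lattice and $\phi''>0$ on every bond
within a half-plane. These bulk strains are therefore bounded by some
$\xi_*<1/\sqrt6$. Choose $\psi$ satisfying (H1) and equal to $\phi$ on
$[-\xi_*,\xi_*]$.

Finite energy gives $v=O(\sqrt{\log r})$, and $u\to0$ along the ligament. The
negative part of $u$ is a subsolution supported, for large $r$, where
$z\leq C\sqrt{r\log r}$. The two-dimensional form of \eqref{eq:cacc} shows that
it vanishes. Extend $u$ constantly along the front and apply
Theorem~\ref{thm:macro}. For an axis direction $e$ we obtain
\[
 K_-(e)<0.45923<K_G<0.46219<K_+(e).
\]
Both thresholds of this cubic lattice thus jump at the axis directions.

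\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Proposition~\ref{prop:griffith} together with
Corollary~\ref{cor:interval}. That corollary also gives continuity at
irrational directions. If $e$ is not trapped, then $K_\pm(e)=K_G$, and
continuity follows from semicontinuity and $K_-\leq K_G\leq K_+$. This
proves (ii).

Let $e$ be rational and trapped, and let $K_G\leq K\leq\Kk_+(e)$. Choose
$e_n\to e$ with $e_n\neq e$ and $K_+(e_n)\to\Kk_+(e)$. The loads
$K_n=\min(K,K_+(e_n))$ belong to $I(e_n)$ and tend to $K$, so
Proposition~\ref{prop:kink} gives a kink with load $K$. Loads in
$[\Kk_-(e),K_G]$ are treated in the same way. By
Proposition~\ref{prop:interior}, every kink load lies in $(K_-(e),K_+(e))$.
Applying this to $\Kk_\pm(e)$ proves (iii).

Part (iv) follows from Propositions~\ref{prop:steep} and~\ref{prop:generic},
together with (ii) and (iii).
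\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:macro}]
Let $0<K'<K$. Propositions~\ref{prop:blowup} and~\ref{prop:onesided} give
$K'\leq K_+(e')$ for directions $e'$ arbitrarily close to $e$. Upper
semicontinuity gives $K'\leq K_+(e)$, and we let $K'\to K$. The lower bound
follows in the same way from the lower semicontinuity of $K_-$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:facet}]
Fix $p\in\Gamma$, and translate by a lattice vector nearest to $Np$. If
$\varrho_N\to0$ slowly enough, then $u_N-K(p)h^{n(p)}=o(\sqrt{N\varrho_N})$ in
the half-ball of radius $N\varrho_N$. Theorem~\ref{thm:macro} gives
$K(p)\leq K_+(n(p))$. Suppose $K(p)>\Kk_+(n(p))$. If $p'$ is close to $p$ and
$n(p')\neq n(p)$, then continuity gives $K(p')>K_+(n(p'))$, which is
impossible. So $n$ is constant near $p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{thomson} R. Thomson, C. Hsieh and V. Rana, Lattice trapping of
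fracture cracks, \emph{J. Appl. Phys.} 42 (1971), 3154--3160.
\bibitem{bho19} M. Buze, T. Hudson and C. Ortner, Analysis of an atomistic
model for anti-plane fracture, \emph{Math. Models Methods Appl. Sci.} 29
(2019), 2469--2521.
\bibitem{bho20} M. Buze, T. Hudson and C. Ortner, Analysis of cell size effects
in atomistic crack propagation, \emph{ESAIM Math. Model. Numer. Anal.} 54
(2020), 1821--1847.
\bibitem{qian} J. Qian, A computer-assisted proof of one-cell snaking and
lattice trapping for a nonlinear square lattice, arXiv:2611.33208 (2026).
\bibitem{sinclair} J. E. Sinclair, The influence of the interatomic force law
and of kinks on the propagation of brittle cracks, \emph{Philos. Mag.} 31
(1975), 647--671.
\bibitem{marder} M. Marder, Energies of a kinked crack line, \emph{J. Stat.
Phys.} 93 (1998), 511--525.
\bibitem{zhu} T. Zhu, J. Li and S. Yip, Atomistic configurations and energetics
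of crack extension in silicon, \emph{Phys. Rev. Lett.} 93 (2004), 205504.
\bibitem{kermode} J. R. Kermode et al., Low speed crack propagation via kink
formation and advance on the silicon (110) cleavage plane, \emph{Phys. Rev.
Lett.} 115 (2015), 135501.
\bibitem{cmv} J. W. Cahn, J. Mallet-Paret and E. S. Van Vleck, Traveling wave
solutions for systems of ODEs on a two-dimensional spatial lattice, \emph{SIAM
J. Appl. Math.} 59 (1998), 455--493.
\bibitem{hmp} A. Hoffman and J. Mallet-Paret, Universality of crystallographic
pinning, \emph{J. Dynam. Differential Equations} 22 (2010), 79--119.
\bibitem{fs} W. M. Feldman and C. K. Smart, A free boundary problem with
facets, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 389--435.
\bibitem{feldman} W. M. Feldman, Limit shapes of local minimizers for the
Alt--Caffarelli energy functional in inhomogeneous media, \emph{Arch. Ration.
Mech. Anal.} 240 (2021), 1255--1322.
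\bibitem{cdl} L. A. Caffarelli and R. de la Llave, Planelike minimizers in
periodic media, \emph{Comm. Pure Appl. Math.} 54 (2001), 1403--1441.
\bibitem{cl} L. A. Caffarelli and K.-A. Lee, Homogenization of oscillating free
boundaries: the elliptic case, \emph{Comm. Partial Differential Equations} 32
(2007), 149--162.
\bibitem{dsr} D. De Silva and J.-M. Roquejoffre, Regularity in a one-phase free
boundary problem for the fractional Laplacian, \emph{Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire} 29 (2012), 335--367.
\bibitem{rice} J. R. Rice, First-order variation in elastic fields due to
variation in location of a planar crack front, \emph{J. Appl. Mech.} 52 (1985),
571--579.
\bibitem{brandt} A. Brandt, Estimates for difference quotients of solutions of
Poisson type difference equations, \emph{Math. Comp.} 20 (1966), 473--499.
\end{thebibliography}
\end{document}
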